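\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}{Observation}
\newcommand{\eop}{\qquad\hspace*{\fill} $\blacksquare$}
\newcommand{\openeop}{\qquad\hspace*{\fill} $\square$}

\begin{document}

\title{\bf A Short Proof of the Best Monotone Degree Condition for a 2-Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bauer, Broersma, van den Heuvel, Kahl and Schmeichel determined the best
monotone condition on a degree sequence that forces a 2-factor. We give a
short, self-contained proof of their theorem. One switching observation and
two cases replace the structural classification in the original proof. No
factor theorem or hamiltonicity theorem is needed.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $N(w)$ for the set
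of neighbors of a vertex $w$, and $d(w)$ for its degree. The degrees of an
$n$-vertex graph are listed as $d_1\le\dots\le d_n$, and we put $d_0=0$. A
\textit{2-factor} is a spanning subgraph that is a union of vertex-disjoint
cycles.

A condition on degree sequences is \textit{monotone} if it remains true when
terms are increased. A monotone sufficient condition for a property is
\textit{best monotone} if each degree sequence violating it is bounded above,
term by term, by the degree sequence of a graph lacking the property. The
classical example is due to Chv\'atal.

\begin{thm}[\cite{Ch}]\label{thm:chvatal}
  \; A graph with degrees $d_1\le\dots\le d_n$, $n\ge3$, is hamiltonian
  provided that $d_i>i$ or $d_{n-i}\ge n-i$ for each $i$ with
  $1\le i<\frac12n$.
\end{thm}

The analogue for 2-factors, Theorem~\ref{thm:main} below, was found by Bauer,
Broersma, van den Heuvel, Kahl and Schmeichel \cite[Theorem~3.1]{BBHKS}; see
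also the survey~\cite{Survey}. Their proof is the only earlier one we know
of. It reduces the problem to a nonadjacent pair with degree sum $n-1$, and
then classifies the ways in which this pair can be attached to a spanning
union of a path and cycles. This takes nine observations, a separate argument
for paths on three vertices, and five further subcases.

In Section~\ref{s2} we prove the theorem without that classification. We keep
the opening of~\cite{BBHKS}: an edge-maximal counterexample, an extremal
nonadjacent pair, a longest path between them, and the reduction to degree
sum $n-1$. That opening in turn follows Chv\'atal's proof of
Theorem~\ref{thm:chvatal}, and Observation~\ref{obs1}\,(a) below is Ore's
crossing argument~\cite{Ore}. Switching along an alternating trail is also
classical (see~\cite{HT} for its history, from Petersen to Belck and Gallai),
and particular instances of the six-edge switch in
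Observation~\ref{obs1}\,(b) occur in~\cite{BBHKS}. The simplification comes
from applying this switch to predecessors and successors at the same time, on
the path and the cycles alike. A certain set $X^*$ is then determined up to a
single vertex, and each of the two possibilities yields the required degree
bounds.

We will use the following fact throughout without comment: if $j$ distinct
vertices have degree at most $t$, where $j,t\ge0$, then $d_j\le t$.

\section{Best monotone condition for a 2-factor}\label{s2}

\begin{thm}[\cite{BBHKS}]\label{thm:main}
  \; A graph $G$ with degrees $d_1\le\dots\le d_n$, $n\ge3$, has a 2-factor
  whenever the following four conditions hold.
  \begin{itemize}
  \item[(i)] If $n$ is odd, then $d_{(n+1)/2}\ge\frac12(n+1)$.
  \item[(ii)] If $n$ is even, then $d_{(n-2)/2}\ge\frac12n$ or
    $d_{(n+2)/2}\ge\frac12(n+2)$.
  \item[(iii)] For $0\le i\le\frac12(n-2)$: if $d_i\le i$ and
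    $d_{i+1}\le i+1$, then $d_{n-i-1}\ge n-i-1$ or $d_{n-i}\ge n-i$.
  \item[(iv)] For $1\le i\le\frac12(n-5)$: if $d_{i-1}\le i$ and
    $d_{i+2}\le i+1$, then $d_{n-i-3}\ge n-i-2$ or $d_{n-i}\ge n-i-1$.
  \end{itemize}
\end{thm}

Each condition asks that at least one of several terms be large, so each is
monotone. The following graphs without a 2-factor, in which $+$ denotes the
join, are used in~\cite{BBHKS} to show that the theorem is best monotone.
They play no part in the proof.
\begin{itemize}
\item For (i) and (ii), take $K_{(n-1)/2}+\overline{K_{(n+1)/2}}$ and
  $K_{(n-2)/2}+(\overline{K_{(n-2)/2}}\cup K_2)$, respectively.
\item For (iii), take $K_i+(\overline{K_{i+1}}\cup K_{n-2i-1})$ and add one
  edge between the last two parts.
\item For (iv), take $K_i+(\overline{K_{i+2}}\cup K_{n-2i-2})$ and add a
  matching of size three between the last two parts.
\end{itemize}

\noindent
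\textbf{Proof of Theorem \ref{thm:main}:}\quad Let $G$ be a counterexample,
with vertex set $V$. By monotonicity, we may add edges until any further edge
would create a 2-factor. Since $n\ge3$, the graph $G$ is not complete. Choose
distinct nonadjacent vertices $u,v$ with $d(u)+d(v)$ maximum, named so that
$k=d(u)\le d(v)$. By this choice,
\begin{equation}\label{eq:choice}
  \begin{array}{l}
    \text{the $n-1-d(v)$ vertices outside $N(v)\cup\{v\}$ have degree at most $k$;}\\[3pt]
    \text{the $n-k$ vertices outside $N(u)$ have degree at most $d(v)$.}
  \end{array}
\end{equation}

Every 2-factor of $G+uv$ contains $uv$. Choose one, $F$, in which the cycle
$C$ through $uv$ is as long as possible. Orient the cycles of $F$ so that $u$
follows $v$, and let $w^+$ and $w^-$ be the successor and predecessor of a
vertex $w$. For $S\subseteq V$, put
\[S^+=\{w^+:w\in S\},\qquad S^-=\{w^-:w\in S\},\qquad S^*=S^+\cup S^-.\]
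Call any edge of $G$ that is not in $F$ a \textit{chord}, even if it joins
two different cycles. The chords at $u$ and at $v$ lead, respectively, to
\[X=N(u)-\{u^+\}\qquad\text{and}\qquad Y=N(v)-\{v^-\}.\]
Thus $|X|=k-1$, $|Y|=d(v)-1$, and neither set contains $u$ or $v$.

\begin{obs}\label{obs1}
  \mbox{}
  \begin{itemize}
  \item[(a)] No edge of $F$ joins $X$ to $Y$; that is,
    $X^*\cap Y=X\cap Y^*=\varnothing$.
  \item[(b)] No chord joins $X^*$ to $Y^*$.
  \end{itemize}
\end{obs}

\noindent
\textbf{Proof:}\quad Let $x\in X$ and $y\in Y$. If $xy\in E(F)$, then
replacing $uv,xy$ by $ux,vy$ turns $F$ into a 2-factor of $G$. This
proves~(a).

For (b), suppose that $xx',yy'\in E(F)$ and that $x'y'$ is a chord. Then
$x'y'$ contains neither $x$ nor $y$, since otherwise it would be $xx'$ or
$yy'$. Hence $uv,xx',yy'$ are three distinct edges of $F$, and $ux,x'y',vy$
are three distinct chords. Replacing the former by the latter preserves all
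degrees in $F$, and again gives a 2-factor of $G$.\openeop

\bigskip
By Observation~\ref{obs1}\,(a) and the definitions of $X$ and $Y$, the sets
$X^-$, $Y$ and $\{v^-,v,u\}$ are pairwise disjoint. Counting their elements
gives $d(v)\le n-k-1$. If $d(v)\le n-k-2$, then $k\le\frac12(n-2)$, and
\eqref{eq:choice} gives $d_{k+1}\le k$ and $d_{n-k}\le n-k-2$,
violating~(iii) with $i=k$. So $d(v)=n-k-1$, and we have two partitions
\begin{equation}\label{eq:part}
  V=X^-\cup Y\cup\{v^-,v,u\}=X\cup Y^+\cup\{v,u,u^+\},
\end{equation}
the second obtained from the first by taking successors. Also,
\eqref{eq:choice} gives
\begin{equation}\label{eq:basic}
  d_k\le k\qquad\text{and}\qquad d_{n-k}\le n-k-1.
\end{equation}
Here $k\le\frac12(n-1)$, and \eqref{eq:basic} violates~(i) if
$k=\frac12(n-1)$ and~(ii) if $k=\frac12(n-2)$. Therefore
\begin{equation}\label{eq:range}
  1\le k\le\tfrac12(n-3).
\end{equation}

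\begin{obs}\label{obs2}
  \mbox{}
  \begin{itemize}
  \item[(a)] Either $X^*=X^-$ or $X^*=X^-\cup\{v^-\}$.
  \item[(b)] A chord with one end in $X^*$ has its other end in
    $(X\cup\{u,u^+\})-Y^*$.
  \end{itemize}
\end{obs}

\noindent
\textbf{Proof:}\quad By \eqref{eq:part} we have
$Y\subseteq X\cup Y^+\cup\{u^+\}$, and by \eqref{eq:range} we have
$|Y|=n-k-2\ge|X|+2$. So $Y$ meets $Y^+$. Thus a chord joins $v$ to $Y^*$, and
$v\notin X^*$ by Observation~\ref{obs1}\,(b). Moreover
$X^*\cap Y=\varnothing$, and $u\notin X^*$ because $v,u^+\notin X$. The first
partition in~\eqref{eq:part} now gives~(a).

By Observation~\ref{obs1}, a chord from $X^*$ can end neither at $v$ nor in
$Y^*$. The second partition in~\eqref{eq:part} now gives~(b).\openeop

\bigskip
We take the two alternatives of Observation~\ref{obs2}\,(a) in turn.

\bigskip\noindent
\textsc{Case 1:}\quad $X^*=X^-$.

\smallskip
Since $|X^+|=|X^-|$, we have $X^+=X^-$, so $x\in X$ implies $x^{++}\in X$. As
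$X$ misses the two consecutive vertices $v,u$ of $C$, it misses all of $C$.

Let $w\in X^-$. Then $w$ is not on $C$. It is not adjacent to $u^+$, or else
replacing $uu^+,ww^+$ by $uw^+,u^+w$ would merge its cycle with $C$, contrary
to the choice of $F$. Since $w^-,w^+\in X$, Observation~\ref{obs2}\,(b) gives
$N(w)\subseteq(X-\{w\})\cup\{u\}$. But $w$ is adjacent to $u$ only if
$w\in X$, so $d(w)\le|X|=k-1$.

We have also just shown that $u^+$ is adjacent to none of the $k-1$ vertices
of $X^-$, so $d(u^+)\le n-k$. Counting the vertices of $X^-$, and then $u^+$
together with the vertices outside $N(u)$, we obtain
\[d_{k-1}\le k-1\qquad\text{and}\qquad d_{n-k+1}\le n-k.\]
With \eqref{eq:basic}, this violates~(iii) for $i=k-1$.\openeop

\bigskip\noindent
\textsc{Case 2:}\quad $X^*=X^-\cup\{v^-\}$.

\smallskip
Now $X\ne\varnothing$, so $k\ge2$. The neighbors of $v^-$ in $F$ are $v$ and
a vertex of $X$. There is no chord $uv^-$, since $v\notin X^*$. Hence
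$N(v^-)\subseteq X\cup\{u^+,v\}$ by Observation~\ref{obs2}\,(b), and
$d(v^-)\le k+1$. Together with \eqref{eq:choice}, this shows that
\begin{equation}\label{eq:small}
  \text{the $k+1$ vertices outside $Y\cup\{v\}$ have degree at most $k+1$.}
\end{equation}
By Observation~\ref{obs1}, a chord from $Y^*$ can end neither at $u$ nor in
$X^*=X^-\cup\{v^-\}$. So \eqref{eq:part} gives
\begin{equation}\label{eq:Y}
  N(y)\subseteq(Y-\{y\})\cup\{v,y^-,y^+\}\qquad\text{for all $y\in Y^*$.}
\end{equation}

The set $Y^+\cup\{u\}$ consists of $n-k-1$ vertices outside $N(u)$, each of
degree at most $n-k-1$ by~\eqref{eq:choice}. Let $Z$ be the set of those with
degree exactly $n-k-1$. If $Z=\varnothing$, then $d_{n-k-1}\le n-k-2$, and
with \eqref{eq:basic} and \eqref{eq:small} this violates~(iii) for $i=k$.

So let $z\in Z$. Since $d(z)\ge k+2$ by \eqref{eq:range}, we have $z\in Y$ by
\eqref{eq:small}. In particular $z\ne u$, so $z\in Y^+$ and $z^-\in Y$. Since
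$d(z)=|Y|+1$, it follows from \eqref{eq:Y} that $z^+\notin Y$. Thus $z$ is
the last vertex of a maximal run of consecutive vertices of $Y$ along $F$,
and this run has at least two vertices. Its first vertex is not in $Y^+$, by
maximality. Nor is it in $X$, by Observation~\ref{obs1}\,(a), because its
successor is in $Y$. By \eqref{eq:part}, the run therefore starts at $u^+$.
This determines $z$, and we conclude that
\[|Z|=1\qquad\text{and}\qquad u^+,u^{++}\in Y.\]

In particular $u,u^+\in Y^*$, and \eqref{eq:Y} gives
$d(u^+)\le|Y|+1=n-k-1$. Counting the vertices of $(Y^+\cup\{u\})-Z$, and then
$u^+$ together with the vertices outside $N(u)$, we obtain
\begin{equation}\label{eq:high}
  d_{n-k-2}\le n-k-2\qquad\text{and}\qquad d_{n-k+1}\le n-k-1.
\end{equation}

Finally, since $u,u^+\in Y^*$, every chord from $X^*$ ends in $X$, by
Observation~\ref{obs2}\,(b). So each vertex of $X^*$ has at most one neighbor
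outside $X$, and each vertex of $X^+\cap X^-$ has none. Since $|X^*|=k$, we
have $|X^+\cap X^-|=2(k-1)-k=k-2$. Counting the vertices of $X^+\cap X^-$,
and then those of $X^*\cup\{u\}$, we obtain
\begin{equation}\label{eq:low}
  d_{k-2}\le k-1\qquad\text{and}\qquad d_{k+1}\le k.
\end{equation}
As $1\le k-1\le\frac12(n-5)$, the inequalities \eqref{eq:high} and
\eqref{eq:low} violate~(iv) for $i=k-1$.\openeop

\bigskip
Both cases are impossible, so no counterexample exists.\eop

\end{document}
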